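\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\upx}{\partial_{\underline{x}}}

\begin{document}
\title{A short proof of the existence and uniqueness of the $q$-Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulembier and Sommen proved that exactly one operator on Clifford valued polynomials satisfies their four axioms for a $q$-Dirac operator. We give a short, self-contained proof of this theorem, without spherical harmonics or the Gamma operator. The square of the operator is scalar because, up to a factor $\ux^2$, it is a symmetric function of two commuting operators with scalar sum and product. Uniqueness follows from an induction on monomials in which no eigenvalue is computed. We also obtain the orthogonality of the $q$-Clifford-Hermite polynomials directly from the $q$-binomial theorem.
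\end{abstract}

\section{Introduction}

Clifford analysis is built on the factorization of the Laplace operator by the Dirac operator $\upx$, see \cite{BDS, DSS}. In one dimension, replacing the derivative by Jackson's $q$-derivative leads to $q$-calculus and basic hypergeometric functions, see \cite{GR}. There are several inequivalent ways to combine the two theories.

In \cite{CS} Coulembier and Sommen asked for an operator with a prescribed value on the vector variable $\ux$, a $q$-Leibniz rule for $\ux^2$, a scalar square, and the monogenic polynomials in its kernel. Their main theorem (\cite[Theorems 1 and 2]{CS}) says that these four axioms have exactly one solution, $\upx^q=\ux^{-1}[\ux\upx]_q$. Their $q$-Laplace operator, $q$-Schr\"odinger equation and $q$-Clifford-Hermite polynomials are all constructed from it. The axiomatic approach is continued in \cite{CS2}, which we have not been able to consult, so our comparisons are with \cite{CS}. In \cite{ZBS} each partial derivative is deformed separately, which gives an operator that does not satisfy the axioms.

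Both halves of the proof in \cite{CS} pass through spherical harmonics. For uniqueness, the constant by which a solution acts on $\ux M_k$, with $M_k$ a spherical monogenic, is calculated by induction. Each step goes from monogenics to scalar harmonics and back, using the Gamma operator. For existence, the square of $\upx^q$ is calculated on each summand of the monogenic Fischer decomposition. The constants are then matched through the splitting $H_k=M_k+\ux M_{k-1}$ of a spherical harmonic, and the harmonic Fischer decomposition shows that the square is scalar.

In this paper we prove the theorem, in every dimension and for every $q>0$, without this detour. The operators $\ux\upx$ and $\upx\ux-2$ commute and have scalar sum and product, so their symmetric functions are scalar. One such function is $\ux^2(\upx^q)^2$. This gives existence with no Fischer decomposition at all. For uniqueness we test the difference of two solutions on $\ux p$, with $p$ a monomial. The only structural fact needed is that a polynomial is a monogenic plus a multiple of $\ux$, and we include its short classical proof.

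Some ingredients come from \cite{CS}, although we prove all that we use. Lemma \ref{scalar} is \cite[Lemma 3]{CS}, and the idea of applying that lemma to Clifford components is in the proof of \cite[Lemma 4]{CS}. The factorization \eqref{factor} occurs, in terms of the Gamma operator, in the proof of \cite[Theorem 3]{CS}, and a related evenness argument gives scalar formulas in \cite[Lemma 8 and Theorem 4]{CS}. There these calculations come after the main theorem. Our observation is that the factorization follows at once from the anticommutator of $\ux$ and $\upx$, and can replace the harmonic analysis in the existence proof.

We begin by fixing notation. Section \ref{secDirac} contains the whole proof of the main theorem, first uniqueness and then existence. As a supplement, section \ref{secHerm} shortens the route from there to the orthogonality of the $q$-Clifford-Hermite polynomials.

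\section{Preliminaries}

Fix $m\ge1$ and $q>0$. The real Clifford algebra $\mR_{0,m}$ has generators $e_1,\dots,e_m$ with $e_ie_j+e_je_i=-2\delta_{ij}$, and a basis of ordered products $e_I$, $I\subset\{1,\dots,m\}$. Let $\cP=\mR[x_1,\dots,x_m]\otimes\mR_{0,m}$ and let $\cP_n$ be its homogeneous part of degree $n$. Operators on $\cP$ are $\mR$-linear, and polynomials act by left multiplication. An operator $S$ is \emph{scalar} if it maps real polynomials to real polynomials and acts on components,
\[
S\Big(\sum_I p_Ie_I\Big)=\sum_I S(p_I)e_I,\qquad p_I\in\mR[x_1,\dots,x_m].
\]
The scalar operators form an algebra.

The vector variable, the Dirac operator and the Euler operator are
\[
\ux=\sum_{j=1}^m e_jx_j,\qquad \upx=-\sum_{j=1}^m e_j\partial_{x_j},\qquad \mE=\sum_{j=1}^m x_j\partial_{x_j}.
\]
We write $\upx\ux$ for a composition and $\upx(\ux)$ for a value. With $r^2=\sum_jx_j^2$ and $\Delta=\sum_j\partial_{x_j}^2$, the relations between the $e_j$ give
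\begin{equation}
\label{basic}
\ux^2=-r^2,\qquad \upx^2=-\Delta,\qquad \ux\upx+\upx\ux=2\mE+m.
\end{equation}
By the first of these, multiplication by $\ux$ is injective, so $\ux$ can be cancelled on the left. The kernel of $\upx$ in $\cP_k$ is the space $\cM_k$ of spherical monogenics, and $M_k$ stands for any of its elements.

The next lemma is the classical first step of the Fischer decomposition, see \cite{DSS}. It is needed only for uniqueness.

\begin{lemma}
\label{step}
For $n\ge0$ we have $\cP_{n+1}=\cM_{n+1}+\ux\cP_n$.
\end{lemma}
\begin{proof}
Give $\cP$ the inner product for which the $x^\alpha e_I$ are orthogonal with squared norm $\alpha!$. The adjoint of $x_j$ is $\partial_{x_j}$. Since $e_j$ permutes the $e_I$ up to sign, its adjoint is $e_j^{-1}=-e_j$. So $\upx$ is the adjoint of $\ux$, and $\cM_{n+1}$ is the orthogonal complement of $\ux\cP_n$ in $\cP_{n+1}$.
\end{proof}

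The $q$-number $[u]_q=(q^u-1)/(q-1)$, with $[u]_1=u$, is an entire function of $u$ which vanishes at $0$ and satisfies $[u+2]_q=q^2[u]_q+q+1$. If an operator $T$ preserves the finite dimensional spaces $\cP_n$, then $[T]_q$ is defined by the power series. Term by term, $T\ux^i=\ux^iT'$ implies $[T]_q\ux^i=\ux^i[T']_q$, and $Tf=cf$ with $c\in\mR$ implies $[T]_qf=[c]_qf$.

\section{The $q$-Dirac operator}
\label{secDirac}

\subsection{Axioms and uniqueness}

The axioms of \cite{CS} for an operator $D$ on $\cP$ are
\begin{eqnarray*}
(A1)& & D(\ux)=[m]_q,\\
(A2)& & D\ux^2=q^2\ux^2D+(q+1)\ux,\\
(A3)& & D^2\mbox{ is scalar},\\
(A4)& & DM_k=0\mbox{ for all }k\ge0\mbox{ and }M_k\in\cM_k.
\end{eqnarray*}

\begin{lemma}
\label{scalar}
If $D$ satisfies $(A2)$ and $(A3)$, then $D\ux+q^2\ux D$ is scalar.
\end{lemma}
\begin{proof}
Two applications of $(A2)$ give $(q+1)(D\ux+q^2\ux D)=D^2\ux^2-q^4\ux^2D^2$.
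\end{proof}

\begin{theorem}
\label{unique}
Any two operators on $\cP$ which satisfy $(A1)$--$(A4)$ are equal.
\end{theorem}
\begin{proof}
Let $N$ be their difference. Then $N(\ux)=0$, $N\ux^2=q^2\ux^2N$, $N$ vanishes on every $\cM_k$, and $S=N\ux+q^2\ux N$ is scalar by lemma \ref{scalar}. In particular $N$ vanishes on $\cP_0=\cM_0$.

Suppose that $N$ vanishes on $\cP_0,\dots,\cP_n$. If $n=0$, then $S(1)=0$. If $n\ge1$, then for each real monomial $p$ of degree $n-1$,
\[
\sum_{j=1}^m S(x_jp)\,e_j=S(\ux p)=q^2\ux^2N(p)+q^2\ux N(\ux p)=0,
\]
so $S(x_jp)=0$ for all $j$. In both cases $S$ annihilates all real monomials of degree $n$, hence all of $\cP_n$. For $f\in\cP_n$ this gives $N(\ux f)=Sf-q^2\ux Nf=0$. By lemma \ref{step}, $N$ vanishes on $\cP_{n+1}$.
\end{proof}

\subsection{Definition of the operator and existence}

We use the two degree preserving operators
\[
U=\ux\upx,\qquad V=\upx\ux-2.
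\]

\begin{lemma}
\label{UV}
The operators $U$ and $V$ commute, $U+V$ and $UV$ are scalar, and
\[
V\ux=\ux U,\qquad U\ux^2=\ux^2(U+2).
\]
\end{lemma}
\begin{proof}
By \eqref{basic}, $U+V=2\mE+m-2$. This is scalar and commutes with $U$, so $UV=VU$. Subtracting the trivial identity $U\ux=\ux(V+2)$ from $(U+V)\ux=\ux(U+V+2)$ gives $V\ux=\ux U$. Hence $VU=V\ux\upx=\ux^2\upx^2=r^2\Delta$ is scalar, and $U\ux^2=\ux(V+2)\ux=\ux^2(U+2)$.
\end{proof}

The series $[U]_q$ has no constant term, so it maps $\cP$ into $\ux\cP$. The following definition from \cite{CS} therefore makes sense.

\begin{definition}
The $q$-Dirac operator $\upx^q$ is the operator on $\cP$ determined by $\ux\,\upx^q=[U]_q=[\ux\upx]_q$.
\end{definition}

\begin{theorem}[Coulembier and Sommen]
\label{main}
The operator $\upx^q$ satisfies $(A1)$--$(A4)$, and no other operator on $\cP$ does.
\end{theorem}
\begin{proof}
From $U(\ux)=m\ux$ and $UM_k=0$ we get $\ux\,\upx^q(\ux)=[m]_q\ux$ and $\ux\,\upx^qM_k=0$. Lemma \ref{UV} gives
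\[
\ux\,\upx^q\ux^2=[U]_q\ux^2=\ux^2[U+2]_q=\ux^2\left(q^2\ux\,\upx^q+q+1\right).
\]
Cancelling $\ux$ in these three equations yields $(A1)$, $(A4)$ and $(A2)$.

For $(A3)$ we use $\ux U=V\ux$ to write
\begin{equation}
\label{factor}
\ux^2(\upx^q)^2=\ux\,[U]_q\,\upx^q=[V]_q\,\ux\,\upx^q=[V]_q[U]_q.
\end{equation}
If $F$ is a Taylor polynomial of $[u]_q$, then $F(V)F(U)$ is a symmetric polynomial in the commuting operators $U$ and $V$. It is thus a real polynomial in $U+V$ and $UV$, so it is scalar. Passing to the limit on each $\cP_n$ shows that $\ux^2(\upx^q)^2$ is scalar. The nonzero real polynomial $\ux^2$ can be cancelled in each component, which proves $(A3)$. Uniqueness is theorem \ref{unique}.
\end{proof}

The formulas of \cite[Theorem 1]{CS} played no part in the proof, and can now be read off.

\begin{corollary}
\label{action}
For $l\ge0$, with the first right hand side read as zero when $l=0$,
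\[
\upx^q\ux^{2l}M_k=[2l]_q\,\ux^{2l-1}M_k,\qquad \upx^q\ux^{2l+1}M_k=[2l+2k+m]_q\,\ux^{2l}M_k.
\]
\end{corollary}
\begin{proof}
By \eqref{basic}, $U$ has eigenvalue $0$ on $M_k$ and $2k+m$ on $\ux M_k$. By lemma \ref{UV}, each factor $\ux^2$ raises the eigenvalue by $2$. Now apply $[U]_q$ and cancel $\ux$.
\end{proof}

\begin{remark}
The existence proof uses only that $\upx$ lowers degrees by one, has a scalar square, and satisfies $\ux\upx+\upx\ux=2\mE+\mu$ for a real constant $\mu$, which then replaces $m$ in $(A1)$. So it applies unchanged to the Dunkl Dirac operator (see \cite{DOSS}) with any real multiplicity function. This includes cases where the Fischer decomposition fails, such as $\mu=0$, for which $\ux$ is itself monogenic.
\end{remark}

\section{Clifford-Hermite polynomials}
\label{secHerm}

In \cite[Theorem 10]{CS} the orthogonality of the $q$-Clifford-Hermite polynomials is derived from a $q$-Cauchy formula together with creation and annihilation operators. Neither is needed. As noted in \cite{CS}, orthogonality can also be reduced to one variable. The radial factors are rescaled little $q$-Laguerre polynomials (\cite[Section 3.20]{KS}), and the standard moment calculation for such polynomials (compare \cite[Section 7.3]{GR}) gives the norms as well. We claim no novelty for that calculation.

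Let $0<q<1$, $Q=q^2$ and $R=(1-Q)^{-1/2}$. Put $(z;Q)_n=\prod_{i=0}^{n-1}(1-zQ^i)$, $[n]_Q!=(Q;Q)_n/(1-Q)^n$ and $\binom{t}{n}_Q=[t]_Q!/([n]_Q![t-n]_Q!)$. The $Q$-exponential, in its product form, and the $Q$-Gamma function are
\[
e_Q(-u)=((1-Q)u;Q)_\infty,\qquad \Gamma_Q(s)=(1-Q)^{1-s}\frac{(Q;Q)_\infty}{(Q^s;Q)_\infty},
\]
so that $\Gamma_Q(s+1)=[s]_Q\Gamma_Q(s)$. We use two cases of the $q$-binomial theorem (\cite[Chapter 1]{GR}), the first for $|z|<1$:
\begin{equation}
\label{binom}
\sum_{i=0}^\infty\frac{z^i}{(Q;Q)_i}=\frac1{(z;Q)_\infty},\qquad
\sum_{n=0}^t(-z)^nQ^{\binom{t-n}2}\binom tn_Q=\prod_{i=0}^{t-1}(Q^i-z).
\end{equation}
For the Jackson integral $\int_0^Rf\,d_qr=(1-q)R\sum_{i\ge0}q^if(Rq^i)$ and $s>0$, the first one gives
\begin{equation}
\label{moment}
\int_0^Rr^{2s-1}e_Q(-r^2)\,d_qr=\frac{1-q}{(1-Q)^s}\sum_{i=1}^\infty Q^{is}\frac{(Q;Q)_\infty}{(Q;Q)_{i-1}}=\frac{Q^s\,\Gamma_Q(s)}{q+1}.
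\end{equation}

Let the bar be the anti-involution with $\overline{e_j}=-e_j$, let $[\cdot]_0$ be the scalar part, and write $\ux=r\uxi$. The inner product of \cite{CS} is
\[
\langle f|g\rangle=\int_{\mS^{m-1}}d\xi\int_0^Rd_qr\;r^{m-1}\,[\overline fg]_0\,e_Q(-r^2).
\]
In each $\cM_k$ we fix a basis $M_k^{(p)}$ which is orthonormal for $\int_{\mS^{m-1}}[\overline fg]_0\,d\xi$.

\begin{definition}
The $q$-Clifford-Hermite polynomial $H^q_{j,m,k}$ is the real polynomial in $\ux$, with the parity of $j$ and leading term $(q+1)^j\ux^j$, for which $f=H^q_{j,m,k}M_k$ satisfies
\[
\left((\upx^q)^2+(q+1)\ux\,\upx^q\right)f(\ux)=(q+1)\lambda f(q\ux)\quad\mbox{for some }\lambda\in\mR.
\]
\end{definition}

\begin{theorem}
\label{orth}
Write $j=2t+\epsilon$ with $\epsilon\in\{0,1\}$, and put $\gamma=\frac m2+k+\epsilon$. Then
\[
\langle H^q_{j,m,k}M_k^{(p)}|H^q_{j',m,k'}M_{k'}^{(p')}\rangle
=\delta_{jj'}\delta_{kk'}\delta_{pp'}(q+1)^{2j-1}Q^{(t+1)(t+\gamma)}[t]_Q!\,\Gamma_Q(t+\gamma).
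\]
\end{theorem}
\begin{proof}
Put $v_n=\ux^{2n+\epsilon}M_k$, $v_{-1}=0$ and $a=\epsilon(2k+m)$. By corollary \ref{action},
\[
\ux\,\upx^qv_n=[2n+a]_qv_n,\qquad (\upx^q)^2v_n=(q+1)^2[n]_Q[n-1+\gamma]_Qv_{n-1}.
\]
Insert $f=(q+1)^j\sum_{n=0}^tc_nv_n$, with $c_t=1$, in the defining equation. The top coefficient gives $\lambda=q^{-j-k}[2t+a]_q$, and the others give $[n+1]_Q[n+\gamma]_Qc_{n+1}=Q^{n-t}[t-n]_Qc_n$. Hence $f=(q+1)^jr^{k+\epsilon}h_t(r^2)\,\uxi^\epsilon M_k(\uxi)$, where
\[
h_t(u)=\sum_{n=0}^tQ^{\binom{t-n+1}2}\binom tn_Q\frac{\Gamma_Q(t+\gamma)}{\Gamma_Q(n+\gamma)}(-u)^n.
\]

The functions $\uxi^\epsilon M_k^{(p)}$ are orthonormal on the sphere. For equal $\epsilon$ this holds because $\overline{\uxi}\,\uxi=1$ and homogeneous harmonic polynomials of different degrees are orthogonal. For different $\epsilon$ it follows from the divergence theorem, since for monogenic $M$ and $M'$
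\[
\int_{\mS^{m-1}}\overline M\,\uxi\,M'\,d\xi=\int_{r\le1}\left(\overline{(\upx M)}\,M'-\overline M\,(\upx M')\right)dx=0.
\]

It remains to evaluate $L(h_{t'}h_t)$ for fixed $\gamma$ and $t'\le t$, where $L(g)=\int_0^Rr^{2\gamma-1}g(r^2)e_Q(-r^2)\,d_qr$. For an integer $s\ge0$, formula \eqref{moment} gives
\[
L(u^sh_t)=\frac{Q^{t+s+\gamma}\,\Gamma_Q(t+\gamma)}{q+1}\sum_{n=0}^t(-1)^nQ^{\binom{t-n}2}\binom tn_Q\;\prod_{i=0}^{s-1}\frac{1-Q^{\gamma+i}Q^n}{1-Q}.
\]
The product is a polynomial of degree $s$ in $Q^n$. By \eqref{binom}, a power $(Q^n)^d$ contributes $\prod_{i=0}^{t-1}(Q^i-Q^d)$ to the sum. This is zero for $0\le d<t$ and equals $Q^{\binom t2}(1-Q)^t[t]_Q!$ for $d=t$. So the sum vanishes for $s<t$ and equals $(-1)^tQ^{t\gamma+t(t-1)}[t]_Q!$ for $s=t$. Since $h_t$ has leading term $(-u)^t$,
\[
L(h_{t'}h_t)=\delta_{tt'}\,\frac{Q^{(t+1)(t+\gamma)}[t]_Q!\,\Gamma_Q(t+\gamma)}{q+1}.
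\]
Multiplying by $(q+1)^{2j}$ gives the result.
\end{proof}

\begin{remark}
For odd $j$, the arXiv version of \cite[Theorem 10]{CS} has, in our notation, the exponent $(t+1)(t+\gamma+1)$. This is a misprint, as \eqref{moment} already shows for $H^q_{1,m,k}=(q+1)\ux$. The recursion in the proof given there agrees with theorem \ref{orth}.
\end{remark}

\section{Conclusion}

The characterization of the $q$-Dirac operator rests on two elementary facts. Symmetric functions of $\ux\upx$ and $\upx\ux-2$ are scalar, and this gives existence. A scalar operator which annihilates $\ux p$, with $p$ real, annihilates every $x_jp$, and together with $\cP_{n+1}=\cM_{n+1}+\ux\cP_n$ this gives uniqueness. The harmonic Fischer decomposition, the splitting of harmonics into monogenics and the Gamma operator drop out of the proof, and the action on $\ux^lM_k$ becomes a corollary.

\end{document}
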